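\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[totalwidth=14.1cm,totalheight=22.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}

\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\dS}{\mathrm{d}\mathbb{S}^3}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\psl}{\mathrm{PSL}(2,\mathbb{C})}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

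\title[Completeness of constant curvature surfaces]{COMPLETENESS OF CONSTANT CURVATURE SURFACES IN DE SITTER AND HYPERBOLIC SPACE FROM THEIR DATA AT INFINITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a local homeomorphism from a simply connected surface to the Riemann sphere. Apart from three exceptional cases, $f$ is the asymptotic Gauss map of a canonical spacelike surface of any given constant curvature $K<0$ in de Sitter $3$-space. We give a necessary and sufficient condition on $f$ for this surface to be complete. It is a series test on the singularities of $f^{-1}$, and it classifies the isometric immersions of hyperbolic planes into de Sitter space by their data at infinity. The same method determines which asymptotic Plateau problems for $k$-surfaces in hyperbolic space have a complete solution. The proofs rest on sharp estimates in the regions where the surface collapses onto a geodesic.
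\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{Lab00}, Labourie proposed to describe a convex surface of constant curvature in $\Hy$ by its \emph{asymptotic Gauss map}, which sends a point to the endpoint in $\Ch=\partial\Hy$ of its outer normal ray. This extends to immersed surfaces the Plateau problem at infinity of Rosenberg and Spruck \cite{RS94}. The problem was solved in full by Smith \cite{SmiM,SmiP}. Let us call a pair $(S,f)$ \emph{admissible} if $S$ is a simply connected surface and $f:S\to\Ch$ is a local homeomorphism which is not a covering onto the complement of at most two points. For each $K\in(-1,0)$, an admissible $f$ is the asymptotic Gauss map of a unique convex immersion $X_K:S\to\Hy$ of curvature $K$ which is \emph{quasicomplete}, meaning that the sum of its first and third fundamental forms is complete.

The unit normal of such an immersion is a spacelike surface of constant negative curvature in de Sitter space $\dS$. In this way the same pair $(S,f)$ determines, for each $K<0$, a spacelike immersion $N_K:S\to\dS$ of curvature $K$. When $f$ develops a projective structure on a closed surface, these immersions give the foliations of hyperbolic ends and de Sitter spacetimes constructed in \cite{Lab91,BBZ11}.

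Every complete simply connected surface with these curvatures is of the form $X_K$ or $\pm N_K$, but the surfaces $X_K$ and $N_K$ need not be complete. Smith gave an incomplete example in $\Hy$ and asked for conditions ensuring completeness \cite[Remark 1.2.4]{SmiM}. He later proved that the metric completion has geodesic boundary \cite{SmiQ}. Inoguchi and Kobayashi \cite{IK24} classified the weakly complete surfaces by holomorphic quadratic differentials. In Lorentzian geometry, the problem of reading completeness from the data at infinity was raised for Minkowski space by Bonsante, Seppi and Smillie \cite[Section 8]{BSS19}, who obtained separate sufficient conditions for completeness and for incompleteness in \cite{BSS22}. Our first aim is to solve this problem in de Sitter space. The second is to answer Smith's question in terms of the pair $(S,f)$.

\subsection{Completeness and the data at infinity.}
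All immersions in this paper are smooth. We prove the following.

\begin{theorem}\label{mainthm}
Let $(S,f)$ be admissible and let $K<0$. The surface $N_K:S\to\dS$ is complete if and only if every horn in $(S,f)$, with angles $(\theta_n)_{n\geq0}$, satisfies
$$\sum_{n\geq0}e^{-\sqrt{-K}\,\theta_n}=+\infty.$$
Up to reparametrization and the antipodal map, the isometric immersions into $\dS$ of the complete simply connected surface of curvature $K$ are therefore in bijection with the admissible pairs having this property.
\end{theorem}

Here is the meaning of the terms. A \emph{logarithmic chart} is an injective continuous map $J$ from an open subset of $\C$ to $S$ such that $f\circ J=A\circ\exp$ for some $A\in\psl$. A \emph{horn} with angles $\theta_n>0$ is a logarithmic chart defined on the interior of
$$\bigcup_{n\geq0}\{\zeta\in\C \mid n\leq\re\zeta\leq n+1,\ |\im\zeta|\leq\theta_n\}.$$
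Thus a horn is a branch of $f^{-1}$ along an arc ending at the point $A(\infty)$ which, at distance about $e^{-n}$ from that point, can be continued around it through an angle $\theta_n$ in both directions without closing up.

In hyperbolic space the obstruction is of a different kind. Let $\Pi=\{\re w>0\}$, and let $d$ be the distance of a left-invariant Riemannian metric on $\psl$. A \emph{staircase} is a sequence $(A_n)_{n\geq0}$ in $\psl$, together with continuous branches $\phi_n:D_n\to S$ of $f^{-1}$ on the round discs $D_n=A_n(i^n\Pi)$, such that $\phi_n=\phi_{n+1}$ on $D_n\cap D_{n+1}$. When $A_n$ varies little, each disc is roughly the previous one rotated by a right angle.

\begin{theorem}\label{hypthm}
Let $(S,f)$ be admissible and let $-1<K<0$. The surface $X_K:S\to\Hy$ is complete if and only if every staircase in $(S,f)$ satisfies
$$\sum_{n\geq0}d(A_n,A_{n+1})^{\sqrt{-K}}=+\infty.$$
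\end{theorem}

Horns and staircases depend on $f$ alone, and the curvature enters only through the exponent. This has several consequences.

\begin{cor}\label{maincor}
Let $(S,f)$ be admissible.
\begin{enumerate}
\item If $N_K$ (resp. $X_K$) is complete, then so is the surface of any curvature $K'\in[K,0)$ in the same space determined by the restriction of $f$ to any simply connected domain of $S$.
\item The surface $N_K$ is complete if for every $a\in\Ch$ one has, as $w\to a$,
$$\#f^{-1}(w)\leq\frac{1}{\pi\sqrt{-K}}\log\log\frac{1}{\mathrm{dist}(w,a)}+O(1),$$
where $\mathrm{dist}$ is the spherical distance. The constant $1/(\pi\sqrt{-K})$ cannot be increased.
\item If $f$ omits three values, then $X_K$ is complete for all $K\in(-1,0)$.
\end{enumerate}
\end{cor}

Completeness really does depend on $K$. In both spaces, for any $K_0$ in the allowed range, we give a pair $(S,f)$ whose surface of curvature $K$ is complete exactly when $K\geq K_0$.

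\subsection{The strategy of the proof.}
By Labourie's compactness theorem, a surface of constant curvature in $\Hy$ can degenerate only by collapsing onto a geodesic. This was already used to study incompleteness in \cite{SmiQ}. The limit keeps a two-dimensional structure, namely the unit normal bundle of the geodesic, whose asymptotic Gauss map is the exponential. We measure the rate of this collapse in three steps.

First, in principal coordinates the collapse is governed by a solution $\omega$ of the sinh-Gordon equation. Its exponential decay in flat regions is classical in the theory of harmonic maps \cite{Min92}, but the pointwise estimate loses the sharp exponent. We show in Proposition \ref{integral} that the \emph{integral} of $\omega$ along a line of curvature is controlled, with the sharp exponent and in both directions, by the size of the surrounding flat regions.

Second, we prove that these regions have the same size as the domains of logarithmic charts, up to an additive constant (Propositions \ref{logtoflat} and \ref{flattolog}). Since the size is exponentiated in the series, a multiplicative error would not be enough. We compare the moving frame of the surface with that of the collapsed model. Comparisons of this type go back to Levinson's asymptotic integration, and were used for affine spheres by Dumas and Wolf \cite{DW15}.

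Third, we assemble the charts along a line of curvature. A divergent line of finite length in $\dS$ runs along the limiting geodesic, and the charts merge into a single horn. In $\Hy$ it winds around the geodesic. The axis then drifts from one turn to the next, and the staircase records this drift.

\subsection{Organization of the paper}
Section \ref{sec2} contains the background and the two results that we quote. The first two steps occupy Sections \ref{sec3} and \ref{sec4}. Theorems \ref{mainthm} and \ref{hypthm} are proved in Sections \ref{sec5} and \ref{sec6}, and Section \ref{sec7} gives the corollary and the examples. A compactness argument is postponed to the Appendix.

\section{Surfaces of constant curvature in \texorpdfstring{$\Hy$}{H3} and \texorpdfstring{$\dS$}{dS3}}\label{sec2}

\subsection{\texorpdfstring{$k$}{k}-surfaces and duality}
In Minkowski space $\mathbb{R}^{3,1}$, let $\Hy$ be the future sheet of $\{\langle x,x\rangle=-1\}$ and let $\dS=\{\langle x,x\rangle=1\}$. We identify the space of null lines with $\Ch$.

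\begin{defi}
Let $0<k<1$. A \emph{$k$-surface} is an immersion $X:S\to\Hy$ of a connected surface, with unit normal $N:S\to\dS$, such that $dN=dX\circ B$ with $B$ positive definite, $\det B=k$, and $\I+\III$ is complete. Here $\I=\langle dX,dX\rangle$, $\II=\langle dX,dN\rangle$ and $\III=\langle dN,dN\rangle$. Its asymptotic Gauss map is $f=[X+N]$.
\end{defi}

The metric $g=\langle d(X+N),d(X+N)\rangle=\I+2\II+\III$ is then complete. By the Gauss equation, $\I$ and $\III$ have curvatures $-\alpha^2$ and $-\beta^2$, where
$$\alpha=\sqrt{1-k},\qquad \beta=\alpha/\sqrt{k}.$$
In the notation of the introduction, $X=X_{-\alpha^2}$ and $N=N_{-\beta^2}$.

Conversely, let $N:S\to\dS$ be a complete spacelike immersion of constant curvature $K<0$, and let $X:S\to\Hy$ be its future unit normal. Its shape operator has determinant $1-K>1$, and it is positive definite for exactly one of $N$ and $-N$. For this choice, $X$ is a $k$-surface with $k=1/(1-K)$. In the same way, a complete surface of curvature $K\in(-1,0)$ in $\Hy$ is a $k$-surface with $k=1+K$.

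We will use the following two theorems.

\begin{theorem}[{\cite[Theorem 1.2.2]{SmiP}, see also \cite[Theorem 1.2.6]{SmiM}}]\label{smith}
Let $0<k<1$, let $S$ be a simply connected surface and let $f:S\to\Ch$ be a local homeomorphism. There is a $k$-surface with asymptotic Gauss map $f$ if and only if $(S,f)$ is admissible, and it is then unique.
\end{theorem}

A \emph{tube} is a covering of the unit normal bundle of a complete geodesic of $\Hy$, called its axis.

\begin{theorem}[{\cite{Lab97}, see also \cite[Theorem 3.1]{SmiQ}}]\label{labourie}
Let $(S_n,X_n,p_n)$ be pointed $k$-surfaces with $X_n(p_n)$ bounded. Then a subsequence of the lifts $(X_n,N_n)$ to the unit tangent bundle converges, in the pointed smooth Cheeger--Gromov sense, to the lift of a $k$-surface or to a tube.
\end{theorem}

Admissibility will be used in the following form.

\begin{lemma}\label{nolift}
If $(S,f)$ is admissible and $A\in\psl$, there is no continuous map $J:\C\to S$ with $f\circ J=A\circ\exp$.
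\end{lemma}
\begin{proof}
Give $S$ the complex structure pulled back by $f$. Then $S$ is not compact and $J$ is holomorphic and non-constant, so $S\cong\C$. If $J$ is injective, it is onto, and $f$ covers the complement of two points. Otherwise, by uniqueness of lifts, $J(\zeta)=J(\zeta')$ implies that $\zeta'-\zeta\in2\pi i\mathbb{Z}$ is a period of $J$. Hence $J$ induces an injective holomorphic map from some $\C/2\pi i\ell\mathbb{Z}\cong\C^*$ to $\C$, whose image is the complement of a point. Since $f$ is locally injective at that point, $\ell=1$ and $f$ is a homeomorphism onto the complement of one point. Both cases are excluded.
\end{proof}

\begin{notation*}
From now on we fix a simply connected $k$-surface $X:S\to\Hy$, with asymptotic Gauss map $f$. The letters $C$ and $c$ denote positive constants which may change from line to line. In Sections \ref{sec2} to \ref{sec4} they depend only on this surface. We put $\mu=\alpha/\sqrt2$.
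\end{notation*}

\subsection{Principal coordinates}
Write the principal curvatures as $\sqrt{k}\tanh\omega$ and $\sqrt{k}\coth\omega$, where $\omega:S\to(0,+\infty]$. It is a classical consequence of the Codazzi equation that $\I-\III/k$ is the real part of a quadratic differential $q$ which is holomorphic for the conformal class of $\II$ (the Klotz differential, see \cite{IK24}). Its zeros are the points where $\omega=+\infty$. Elsewhere, in coordinates where $\I-\III/k=dx^2-dy^2$ and $q=(dx+i\,dy)^2$, we have
\begin{equation}\label{metrics}
\I=\cosh^2\omega\,dx^2+\sinh^2\omega\,dy^2,\qquad \III=k\,(\sinh^2\omega\,dx^2+\cosh^2\omega\,dy^2),
\end{equation}
and the Gauss equation reads
\begin{equation}\label{gordon}
\Delta\omega=\alpha^2\sinh\omega\cosh\omega\geq\alpha^2\omega.
\end{equation}
Here and below, $\Delta$ and $\nabla$ refer to the flat metric $dx^2+dy^2$.

\begin{lemma}\label{harnack}
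The function $\tanh\omega$ is uniformly continuous on $(S,g)$, and $|\nabla\omega|\leq C\omega$ on $\{\omega\leq2\}$.
\end{lemma}
\begin{proof}
If $\kappa=\sqrt{k}\tanh\omega$, then $\kappa/(1+\kappa)$ is the minimum of $|dN|$ on $g$-unit vectors. This is a continuous function of the $1$-jet of the lift $(X,N)$, also for tubes. The first claim thus follows from Theorem \ref{labourie}, applied to images of $X$ under isometries. On $\{\omega\leq3\}$ the complete metric $g$ is comparable with the flat metric. So each point with $\omega\leq2$ is the centre of an immersed flat disc of fixed radius on which $\omega\leq3$. There $\Delta\omega/\omega$ is bounded, and we conclude by Harnack's inequality and the interior gradient estimate.
\end{proof}

Let $o\in\Hy$ be the orthogonal projection of $1\in\Ch$ to the geodesic $(0,\infty)$. The directions from $o$ to $\infty$, $i$ and $1$ form an orthonormal frame. Let $e_1,e_2$ be the unit vectors along $\partial_xX$ and $\partial_yX$. We choose the sign of $y$ so that some $F\in\psl$ sends the frame at $o$ to the frame $(e_1,e_2,N)$ at $X$. In particular $f=F(1)$. The coordinate
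$$z=x+i\sqrt{k}\,y$$
is then defined up to $z\mapsto\pm z+\mathrm{const}$, and changing its sign replaces $F(w)$ with $F(1/w)$. We use on $\C$ the norm $\|x+i\sqrt{k}\,y\|=|x|+|y|$, and we call $Q_\rho=\{\|z\|<\rho\}$ and its translates \emph{diamonds}.

\begin{defi}
Let $S_0=\{\omega<1\}$. A \emph{flat chart} is a map $\sigma$ from a domain of $\C$ to $S_0$, not necessarily injective, which is locally inverse to a coordinate $z$. For $p\in S_0$, let $r(p)$ be the supremum of the $\rho$ for which there is a flat chart on $Q_\rho$ with $\sigma(0)=p$. We set $r=0$ outside $S_0$.
\end{defi}

Clearly $r(\sigma(z))\geq r(\sigma(0))-\|z\|$ in such a chart. The function $4e^{-\mu\rho}\cosh\mu x\cosh\mu y$ is annihilated by $\Delta-\alpha^2$ and is at least $1$ on $\partial Q_\rho$. By \eqref{gordon} and the maximum principle,
\begin{equation}\label{decay}
\omega\leq4e^{-\mu r}\quad\text{on }S_0.
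\end{equation}
In particular $r$ is finite. As $g$ is complete, the chart on $Q_{r(p)}$ extends continuously to the closed diamond, and by maximality $\omega=1$ at some point of its boundary. Lemma \ref{harnack} then gives $\omega\geq e^{-Cr}$ on $S_0$. Therefore $\omega\to0$ along a sequence of points if and only if $r\to+\infty$.

\section{Length of trajectories}\label{sec3}
A \emph{trajectory} is a curve in $S_0$, of unit speed for the flat metric, along which $y$ is constant (\emph{horizontal}) or $x$ is constant (\emph{vertical}). The function $r$ is $1$-Lipschitz along trajectories.

\subsection{Reduction to trajectories}
\begin{lemma}\label{ray}
The metric $\III$ (resp. $\I$) is incomplete if and only if there is a horizontal (resp. vertical) trajectory $\gamma:[0,+\infty)\to S_0$ with $\int_\gamma\omega<+\infty$. Along such a trajectory, $\omega\to0$.
\end{lemma}
\begin{proof}
We treat $\I$. For $\III$ one exchanges $x$ and $y$. If $\gamma$ exists, then $\omega\circ\gamma$ is Lipschitz and integrable, so it tends to $0$. Hence $\gamma$ leaves every compact set, and it has finite $\I$-length by \eqref{metrics}.

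Conversely, let $\xi:[0,+\infty)\to S$ be a divergent path of finite $\I$-length, parametrized by $g$-arclength. Since $\I\geq c\tanh^2(\omega)\,g$, the uniformly continuous function $\tanh\omega(\xi(s))$ is integrable, so $\omega(\xi(s))\to0$. After removing an initial arc, we can continue coordinates $(x(s),y(s))$ along $\xi$, starting at $(0,0)$, and assume that $r\geq3$ on $\xi$ and $\int_\xi|dx|\leq1$.

Consider the point with coordinates $(0,y(s))$ in the flat chart around $\xi(s)$. It moves continuously with $x$ constant, so it equals $\gamma(y(s))$ for a single maximal vertical trajectory $\gamma$. We have $r(\gamma(y(s)))\geq2$ and, by Lemma \ref{harnack}, $\omega(\gamma(y(s)))\leq C\omega(\xi(s))\to0$. Thus $y(s)$ leaves every compact subset of the domain of $\gamma$, while staying at distance at least $2$ from its ends. Up to a change of sign, $y(s)\to+\infty$. Finally
$$\int_0^{+\infty}\omega(\gamma(y))\,dy\leq C\int_\xi\omega\,|dy|<+\infty.\qedhere$$
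\end{proof}

\subsection{The integral estimate}
\begin{prop}\label{integral}
Let $\gamma$ be a trajectory.
\begin{enumerate}
\item If $\gamma$ is defined on $[0,L]$ and $r\geq1$ along $\gamma$, then $\int_\gamma\omega\leq C\left(1+\int_\gamma e^{-\alpha r}\right)$.
\item If $\gamma$ is defined on $[0,+\infty)$ and $\int_\gamma\omega<+\infty$, then $\int_\gamma e^{-\alpha r}<+\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
Equation \eqref{gordon} and the diamonds are symmetric in $x$ and $y$, so we may assume that $\gamma$ is vertical. Set
$$b(y)=\sup_t\big(r(\gamma(t))-|y-t|\big),\qquad Y=\{b>0\},\qquad \Omega=\{(x,y)\mid|x|<b(y)\}.$$
The function $b$ is $1$-Lipschitz. It equals $r\circ\gamma$ on the domain of $\gamma$, and decreases with slope $1$ away from it. The set $\Omega$ is the union of the diamonds of radius $r(\gamma(t))$ centred at $(0,t)$. Their charts fit together into a flat chart on $\Omega$, since each is obtained by following the trajectory and then a horizontal segment. We view $\omega$ as a function on $\Omega$.

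(1) Let $\mathcal{K}_0$ be the modified Bessel function of the second kind, and put
$$U(p)=\sum_{\pm}\int_Y\mathcal{K}_0\big(\alpha\,|p-(\pm b(t),t)|\big)\,dt.$$
Then $\Delta U=\alpha^2U$ in $\Omega$. The interval $Y$ has length at least $2$, so $U\geq\mathcal{K}_0(\sqrt2\alpha)$ on $\partial\Omega$. The maximum principle gives $\omega\leq CU$. Using $\int_{\mathbb{R}}\mathcal{K}_0(\alpha\sqrt{b^2+y^2})\,dy=\frac{\pi}{\alpha}e^{-\alpha b}$, we get
$$\int_\gamma\omega\leq C\int_Ye^{-\alpha b}\leq C\Big(\frac{2}{\alpha}+\int_\gamma e^{-\alpha r}\Big).$$

(2) The function $h=(1-e^{-2\omega})/2$ satisfies $0<h\leq\omega$ and, by \eqref{gordon},
\begin{equation}\label{super}
\Delta h-\alpha^2h\leq-\alpha^2h^2.
\end{equation}
For $t\geq0$ let
$$\psi_t(x,y)=2e^{-\alpha b(t)}e^{\mu(b(t)-|x|)}\cosh\mu(y-t),$$
and for a finite set $T\subset[0,+\infty)$ let
$$\chi=e^{-\alpha|x|}-\min\Big(e^{-\alpha|x|},\ \min_{t\in T}\psi_t\Big)\geq0.$$
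In the sense of distributions, $(\Delta-\alpha^2)\psi_t\leq0$ and $(\Delta-\alpha^2)e^{-\alpha|x|}=-2\alpha\,\delta_{\{x=0\}}$. A minimum of supersolutions is a supersolution, so
$$(\Delta-\alpha^2)\chi\geq-2\alpha\,\delta_{\{x=0\}}.$$
Writing $s=b(t)-|x|$, we have
\begin{equation}\label{test}
e^{-\alpha|x|}-\psi_t=e^{-\alpha b(t)}\big(e^{\alpha s}-2e^{\mu s}\cosh\mu(y-t)\big).
\end{equation}
As $\mu<\alpha<2\mu$, this is negative when $|y-t|\geq s$, that is, outside the open diamond centred at $(0,t)$. Hence $\chi$ has compact support in $\Omega$. Integrating \eqref{super} against $\chi$ yields
\begin{equation}\label{energy}
\int_\Omega h^2\chi\leq\frac{2}{\alpha}\int_Yh(0,y)\,dy\leq\frac{2}{\alpha}\Big(b(0)+\int_\gamma\omega\Big).
\end{equation}

Let $Z$ be the set of $t\geq0$ such that $\omega=1$ at one of the two vertices $(\pm b(t),t)$, and let $Z'$ be a maximal $2$-separated subset of $Z$. Fix $s_0>1$ such that $e^{\alpha s}-2e^{\mu s}\cosh\mu\geq1$ for $s\geq s_0$. Since $b\to+\infty$, all but finitely many $t\in Z'$ have $b(t)\geq s_0+1$. For such a $t$, consider the rectangle
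$$\{s_0\leq b(t)-|x|\leq s_0+1,\ |y-t|\leq1\}$$
on the side of a vertex where $\omega=1$. On this rectangle $h\geq c$ by Lemma \ref{harnack}, and $\chi\geq e^{-\alpha b(t)}$ by \eqref{test} if $t\in T$. The rectangles have disjoint interiors, and the bound \eqref{energy} does not depend on $T$. Therefore
\begin{equation}\label{contacts}
\sum_{t\in Z'}e^{-\alpha b(t)}<+\infty.
\end{equation}

Now let $y\geq0$. There is a point $(x,t)$ with $\omega=1$ on the boundary of the diamond centred at $(0,y)$, so that $b(y)=|x|+|y-t|$. If $t<0$, then $b(y)\geq y$. If $t\geq0$, then $b(t)\geq|x|$ because $b$ is $1$-Lipschitz, and $b(t)\leq|x|$ because $\omega<1$ on $\Omega$. In this case $t\in Z$ and $b(y)=b(t)+|y-t|$. It follows that
$$e^{-\alpha b(y)}\leq e^{-\alpha y}+e^{4\alpha}\sum_{t\in Z'}e^{-\alpha b(t)}e^{-\alpha|y-t|},$$
which is integrable on $[0,+\infty)$ by \eqref{contacts}.
\end{proof}

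\section{Comparison of flat and logarithmic charts}\label{sec4}

\subsection{The moving frame}
By \eqref{metrics}, the frame satisfies
\begin{gather*}
dX=\cosh\omega\,dx\,e_1+\sinh\omega\,dy\,e_2,\qquad dN=\sqrt{k}\,(\sinh\omega\,dx\,e_1+\cosh\omega\,dy\,e_2),\\
\langle de_1,e_2\rangle=\omega_x\,dy-\omega_y\,dx.
\end{gather*}
For $\omega=0$ these are the equations of the family of M\"obius maps $w\mapsto e^zw$. Hence, by Lemma \ref{harnack}, we have on $S_0$
\begin{equation}\label{frame}
F^{-1}dF=\begin{pmatrix}\eta_0/2&\eta_+\\ \eta_-&-\eta_0/2\end{pmatrix},\qquad \eta_0=dz+O(\omega),\quad\eta_\pm=O(\omega).
\end{equation}
Given $A\in\psl$, put $u=F^{-1}(A(0))$ and $v=1/F^{-1}(A(\infty))$. Where both are finite, we can write
\begin{equation}\label{position}
A^{-1}F(w)=e^{\lambda}\,\frac{w-u}{1-vw}.
\end{equation}
Differentiation gives $du=-\eta_+-\eta_0u+\eta_-u^2$, $dv=-\eta_-+\eta_0v+\eta_+v^2$ and $d\lambda=\eta_0-\eta_-u+\eta_+v$. So, wherever the functions $u,v$ involved have modulus at most $1$,
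\begin{equation}\label{riccati}
du=-u\,dz+O(\omega),\qquad dv=v\,dz+O(\omega),\qquad d\lambda=dz+O(\omega).
\end{equation}
If $|u|,|v|\leq1/2$, then $f=F(1)=A(e^\zeta)$, where
\begin{equation}\label{zeta}
\zeta=\lambda+\log(1-u)-\log(1-v),\qquad d\zeta=dz+O(\omega+|u|+|v|).
\end{equation}

\subsection{From logarithmic charts to flat charts}
The next lemma says that the surface is almost collapsed deep inside a logarithmic chart. It is proved in the Appendix.

\begin{lemma}\label{soft}
For every $\epsilon\in(0,1/2)$ there is $R>0$ with the following property. If $J$ is a logarithmic chart on $\zeta_0+Q_R$, with $f\circ J=A\circ\exp$, then at $J(\zeta_0)$ we have $\omega<\epsilon$ and, for one choice of the sign of $z$, $|u|,|v|<\epsilon$.
\end{lemma}

The other sign replaces $u,v$ with their inverses, so the good sign is unique and varies continuously. For $\epsilon$ small, \eqref{zeta} shows that $z\circ J$ is then $C^1$-close to a translation. In particular $r\circ J$ is locally $C$-Lipschitz at the points where the lemma applies.

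\begin{prop}\label{logtoflat}
If $J$ is a logarithmic chart on $\zeta_0+Q_b$, then $r(J(\zeta_0))\geq b-C$.
\end{prop}
\begin{proof}
We may take $\zeta_0=0$. Fix a small $\epsilon$, take $R$ from Lemma \ref{soft}, and assume that $\rho=b-R$ is positive. On $Q_\rho$ the function $Z=z\circ J$, normalized by $Z(0)=0$, is well defined and satisfies $dZ=\Id+O(\epsilon)$. As $Q_\rho$ is convex, $Z$ is $2$-bi-Lipschitz for $\|\cdot\|$, and $J\circ Z^{-1}$ is a flat chart. Hence $r(J(\zeta))\geq(\rho-\|\zeta\|)/2$, and by \eqref{decay}
$$\omega(J(\zeta))\leq4e^{-\mu(\rho-\|\zeta\|)/2}.$$
The integral of this bound along a segment $[0,\zeta]\subset Q_\rho$ is at most $C$. The third equation of \eqref{riccati} and the formula for $\zeta$ in \eqref{zeta} now give $\|Z(\zeta)-\zeta\|\leq C$. The open set $Z(Q_\rho)$ contains $0$ and its boundary avoids $Q_{\rho-C}$, so it contains $Q_{\rho-C}$.
\end{proof}

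\subsection{From flat charts to logarithmic charts}
Let $b\geq0$ be a $1$-Lipschitz function on an interval $[t_0,t_1]$ or $[t_0,+\infty)$, vanishing exactly at the finite endpoints. In the second case we write $t_1=+\infty$. Set
$$\Omega=\{x+i\sqrt{k}\,y\mid|y|\leq b(x)\},\qquad\Omega'=\{x+i\sqrt{k}\,y\mid|y|<b(x)-1\}.$$

\begin{prop}\label{flattolog}
The following holds for all large $R$. Let $\sigma$ be a flat chart on a neighbourhood of $\Omega$ such that
$$r(\sigma(x))\geq b(x)+R\ \text{ for all }x,\qquad\int_{t_0}^{t_1}\omega(\sigma(x))\,dx\leq\frac{8}{\mu}e^{-\mu R}.$$
Then there is $A\in\psl$ such that:
\begin{enumerate}
\item $A(0)=F(\sigma(t_0))(0)$, and $A(\infty)=F(\sigma(t_1))(\infty)$ if $t_1$ is finite.
\item On $\Omega$ we have $|u|,|v|,|\lambda-z|,|\zeta-z|\leq Ce^{-\mu R}$, and $\lambda=z$ at a prescribed real point.
\item The map $J=\sigma\circ\zeta^{-1}$ is a logarithmic chart on $\Omega'$, with $f\circ J=A\circ\exp$.
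\end{enumerate}
\end{prop}
When $\Omega$ is a closed diamond, the second hypothesis follows from the first by \eqref{decay}.
\begin{proof}
Put $\delta=e^{-\mu R}$. By \eqref{decay}, $\omega\leq4\delta e^{-\mu(b(x)-|y|)}$ on $\Omega$. Suppose first that $t_1$ is finite. Let $a=F(\sigma(t_0))(0)$ and $a'=F(\sigma(t_1))(\infty)$, and set $u=F^{-1}(a)$ and $v=1/F^{-1}(a')$. Every point of $\Omega$ lies on a graph $y=sb(x)$ with $|s|\leq1$, which joins $t_0$ to $t_1$ with slope at most $1$. Along it, as long as $|u|\leq1$, \eqref{riccati} gives
\begin{equation}\label{contract}
\frac{d|u|}{dx}\leq-|u|+C\omega.
\end{equation}
Since $u(t_0)=0$, we obtain $|u|\leq C\delta$. Running backwards from $t_1$, we obtain $|v|\leq C\delta$ in the same way. If $t_1=+\infty$, we apply this argument to $\min(b(x),L-x)$ on $[t_0,L]$, and take for $a'$ a limit point of $F(\sigma(L))(\infty)$ as $L\to+\infty$. The same bounds then hold on $\Omega$.

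In particular $a\neq a'$. We choose $A$ with $A(0)=a$, $A(\infty)=a'$ and $\lambda=z$ at the prescribed point. Integrating $d\lambda-dz=O(\omega)$ along the real axis and then vertically gives $|\lambda-z|\leq C\delta$. Together with \eqref{zeta}, this proves (2), and also $|d\zeta-dz|\leq C\delta$.

Since $b$ is $1$-Lipschitz, two points of $\Omega$ are joined in $\Omega$ by a path of length at most $C$ times their distance. So $\zeta$ is injective on $\Omega$ when $R$ is large. Its image contains $\Omega'$, because $\Omega'+Q_1\subset\Omega$ and $\zeta$ is close to the identity. Thus $J$ is a lift of $A\circ\exp$ on $\Omega'$.

If $J$ were not injective, it would identify the ends of a vertical segment of length in $2\pi\mathbb{Z}$, and this segment lies in $\Omega'$. Take such a segment of minimal length. Its image is a smooth simple closed curve along which $dy\neq0$. This curve bounds a disc in $S$ and is transverse to the horizontal foliation of $q$. All singularities of that foliation have negative index, which contradicts the Poincar\'e--Hopf theorem.
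\end{proof}

\subsection{Trajectories inside a logarithmic chart}
\begin{lemma}\label{follow}
Let $\nu\in\{1,i\}$. Let $J$ be a logarithmic chart whose domain contains, for each $M>0$, a half-strip $\{\nu(t+is)\mid t>t_M,\ |s|<M\}$. Suppose that
$$\int^{+\infty}e^{-\alpha r(J(\nu t))}\,dt<+\infty.$$
Then $\III$ is incomplete if $\nu=1$, and $\I$ is incomplete if $\nu=i$.
\end{lemma}
\begin{proof}
Fix a small $\epsilon$, and let $M>0$ be a number to be chosen below. For $T$ large, Lemma \ref{soft} applies at every point of $W=\{\nu(t+is)\mid t\geq T,\ |s|\leq M\}$. On $W$ we then have $r\circ J\geq1$ and
$$r(J(\nu(t+is)))\geq r(J(\nu t))-CM.$$
Let $\gamma$ be the trajectory starting at $J(\nu T)$ along which $dz/\nu$ is real and positive, and consider a compact initial arc of $\gamma$ contained in $J(W)$. By \eqref{zeta}, $t$ increases along this arc with speed between $c$ and $C$. Hence the integral of $e^{-\alpha r}$ over the arc is at most
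$$Ce^{CM}\int_T^{+\infty}e^{-\alpha r(J(\nu t))}\,dt,$$
which is less than $1$ if $T$ is large. By Proposition \ref{integral}(1), the integral of $\omega$ over the arc is at most a constant independent of $M$. Since $\im(dz/\nu)=0$ along $\gamma$, equations \eqref{riccati} and \eqref{zeta} give $|s|\leq C_1$ on the arc, with $C_1$ independent of $M$.

We choose $M>C_1$. Then $\gamma$ never reaches the sides of $W$, so it is defined on $[0,+\infty)$ and $\int_\gamma\omega<+\infty$. Lemma \ref{ray} concludes.
\end{proof}

\section{Completeness in de Sitter space}\label{sec5}
\begin{proof}[Proof of Theorem \ref{mainthm}]
The classification follows from the criterion, Theorem \ref{smith} and the duality of Section \ref{sec2}. Since $\sqrt{-K}=\beta$, we must show that $\III$ is incomplete if and only if there is a horn with $\sum e^{-\beta\theta_n}<+\infty$.

Let $J$ be such a horn. Then $\theta_n\to+\infty$, so its domain contains the half-strips required in Lemma \ref{follow} for $\nu=1$. For $t>0$ set
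$$\rho(t)=\min\Big(t,\ \inf_{n\geq0}\big(\theta_n/\sqrt{k}+|t-n|-1\big)\Big).$$
If $x+i\sqrt{k}\,y\in t+Q_{\rho(t)}$, then $x>0$, and for $n\leq x\leq n+1$ we have $|y|<\rho(t)-|x-t|\leq\theta_n/\sqrt{k}$. This diamond therefore lies in the domain of $J$, and Proposition \ref{logtoflat} gives $r(J(t))\geq\rho(t)-C$. Moreover
$$e^{-\alpha\rho(t)}\leq e^{-\alpha t}+e^{\alpha}\sum_{n\geq0}e^{-\beta\theta_n}e^{-\alpha|t-n|}$$
is integrable. By Lemma \ref{follow}, $\III$ is incomplete.

Conversely, assume that $\III$ is incomplete. By Lemma \ref{ray} and Proposition \ref{integral}(2), there is a horizontal trajectory $\gamma:[0,+\infty)\to S_0$ along which $\omega$ and $e^{-\alpha r}$ are integrable and $r\to+\infty$. Fix $R$ as in Proposition \ref{flattolog}. After removing an initial arc, we have $r\geq R+1$ on $\gamma$ and $\int_\gamma\omega\leq e^{-\mu R}$. The diamonds centred on $\gamma$ fit together into a flat chart, and Proposition \ref{flattolog} applies with
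$$b(x)=\min\big(x,\ r(\gamma(x))-R\big),\qquad x\geq0.$$
It gives a logarithmic chart on $\{|\im\zeta|<\sqrt{k}\,(b(\re\zeta)-1)\}$. Choose an integer $n_0$ such that $b>3$ on $[n_0,+\infty)$. After a translation by $n_0$, this chart restricts to a horn with angles $\theta_n=\sqrt{k}\,(b(n_0+n)-3)$, and
$$\sum_{n\geq0}e^{-\beta\theta_n}\leq C\int_0^{+\infty}e^{-\alpha b}<+\infty.\qedhere$$
\end{proof}

\section{Completeness in hyperbolic space}\label{sec6}
Here $\sqrt{-K}=\alpha<1$. For a staircase we write $\delta_n=d(A_n,A_{n+1})$. Theorem \ref{hypthm} is the combination of Propositions \ref{stairtoray} and \ref{raytostair}. We will use the fact that the intersection of two round discs is connected, so that two branches of $f^{-1}$ on round discs which agree at one point agree on the whole intersection.

\subsection{From a staircase to a trajectory}
The spherical distance from $e^\zeta$ to the boundary of $i^m\Pi$ is at least $ce^{-|\re\zeta|}$ when $|\im\zeta-m\pi/2|\leq\pi/3$. Hence there is $c_0>0$ such that, for every staircase and every $A'\in\psl$,
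\begin{equation}\label{indisc}
|\im\zeta-m\pi/2|\leq\pi/3\ \text{ and }\ d(A',A_m)<c_0e^{-|\re\zeta|}\quad\Longrightarrow\quad A'(e^\zeta)\in D_m.
\end{equation}

\begin{prop}\label{stairtoray}
If there is a staircase with $\sum\delta_n^\alpha<+\infty$, then $\I$ is incomplete.
\end{prop}
\begin{proof}
Since $\sum\delta_n<+\infty$, the sequence $A_n$ converges to some $A$. For $A'\in\psl$, let $W(A')$ be the open set of points $\zeta$ with $\im\zeta>0$ such that the second inequality in \eqref{indisc} holds for every $m$ satisfying the first. There are one or two such $m$, and they are consecutive. So the formula
$$J_{A'}(\zeta)=\phi_m(A'(e^\zeta))$$
defines a continuous lift of $A'\circ\exp$ on $W(A')$. The set $W(A)$ contains a connected set of the form $W=\bigcup_{M\geq1}\{|\re\zeta|<M,\ \im\zeta>t_M\}$.

We claim that for $m$ large and $\ell\geq1$, the branches $\phi_m$ and $\phi_{m+4\ell}$ agree nowhere. Indeed, for $m$ large we have $i\pi m/2\in W$ and both discs contain $A(i^m)$. If the branches agreed somewhere, they would agree at this point. By uniqueness of lifts we would get $J_A(\zeta+2\pi i\ell)=J_A(\zeta)$ on $W$, and $J_A$ would extend by periodicity to $\C$, against Lemma \ref{nolift}. It follows from the claim that there is $t_*$ such that every $J_{A'}$ is a logarithmic chart on $W(A')\cap\{\im\zeta>t_*\}$.

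Now set
$$b_n=\min\Big(n,\ \inf_{m\geq0}\big(\log(1/\delta_m)+|n-m|\big)\Big).$$
Then $e^{-\alpha b_n}\leq e^{-\alpha n}+\sum_m\delta_m^\alpha e^{-\alpha|n-m|}$ is summable. Also $\delta_m\leq e^{-b_n+|n-m|}$, so that
$$d(A_n,A_m)\leq Ce^{-b_n+|n-m|}.$$
If $|\im\zeta-m\pi/2|\leq\pi/3$, then $|\re\zeta|+|n-m|\leq\|\zeta-i\pi n/2\|+1$. Therefore, for a suitable constant $C'$, the diamond $i\pi n/2+Q_{b_n-C'}$ lies in $W(A_n)$. On this diamond $\im\zeta>(\pi/2-1)n$, which exceeds $t_*$ for large $n$. Proposition \ref{logtoflat} gives
$$r\big(\phi_n(A_n(i^n))\big)\geq b_n-C.$$
As $A_n\to A$, the point $\phi_n(A_n(i^n))$ equals $J_A(\zeta_n)$ with $\zeta_n-i\pi n/2\to0$. The function $r\circ J_A$ is $C$-Lipschitz on $\{|\re\zeta|\leq1\}$ for $\im\zeta$ large. Hence $r(J_A(it))\geq b_n-C$ for $|t-\pi n/2|\leq\pi/4$ and $n$ large, and Lemma \ref{follow} applies with $\nu=i$.
\end{proof}

\subsection{From a trajectory to a staircase}
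Let $\varrho(w)=iw$. For $0<\eta<1$ let $T_\eta(w)=(w+\eta)/(1+\eta w)$. This map sends $\Pi$ onto the disc with diameter $[\eta,1/\eta]$, and $d(T_\eta,\Id)=O(\eta)$ as $\eta\to0$.

\begin{prop}\label{raytostair}
If $\I$ is incomplete, then there is a staircase with $\sum\delta_n^\alpha<+\infty$.
\end{prop}
\begin{proof}
By Lemma \ref{ray} and Proposition \ref{integral}(2), there is an infinite vertical trajectory along which $\omega$ and $e^{-\alpha r}$ are integrable. The diamonds centred on it form a flat chart $\sigma$, in which the trajectory is the positive imaginary axis. Set $p_n=\sigma(i\pi n/2)$ and $r_n=r(p_n)$. Then
$$|r_{n+1}-r_n|\leq\frac{\pi}{2\sqrt{k}},\qquad\sum e^{-\alpha r_n}<+\infty.$$
By \eqref{frame}, the path of M\"obius maps $w\mapsto F(\sigma(it))(e^{-it}w)$ has speed $O(\omega)$, because rotations form a compact group. So it converges as $t\to+\infty$. After composing $X$ with an isometry, we have $F(p_n)\varrho^{-n}\to\Id$.

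Fix a large $R$. For $n$ large, apply Proposition \ref{flattolog} to the closed diamond of radius $r_n-R$ centred at $i\pi n/2$, translating the coordinate back afterwards. We get a map $M_n\in\psl$, normalized by $\lambda=i\pi n/2$ at $p_n$, and a logarithmic chart $J_n$ on $i\pi n/2+Q_{r_n-R-1}$ with $f\circ J_n=M_n\circ\exp$. On the horizontal diagonal we have $\omega\leq4e^{-\mu(r_n-|x|)}$. Since $\mu<1$, \eqref{contract} gives $|u(p_n)|\leq Ce^{-\mu r_n}$, and the same holds for $v$. By \eqref{position}, $M_n^{-1}F(p_n)\varrho^{-n}\to\Id$, and so $M_n\to\Id$.

We next estimate the motion of the points $a_n=M_n(0)$ and $a_n'=M_n(\infty)$. Let $z_n=i\pi n/2-(r_n-R)$ be the left vertex of the diamond, so that $a_n=F(\sigma(z_n))(0)$. The segment from $z_{n+1}$ to $z_n$ has $\|\cdot\|$-length at most $\pi/\sqrt{k}$, and $\omega\leq Ce^{-\mu R}$ on it, with $C$ independent of $R$. The function $F^{-1}(a_{n+1})$ vanishes at $z_{n+1}$ and satisfies the first equation of \eqref{riccati}. If $R$ is large, its value $w$ at $z_n$ thus has $|w|\leq1$. We evaluate \eqref{position} for $M_n$ at $z_n$, where $\re\lambda\leq-r_n+R+1$, and find $|M_n^{-1}(a_{n+1})|\leq Ce^{R-r_n}$. The right vertices are treated in the same way. From now on $R$ is absorbed in the constants, and we have shown that
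$$|a_{n+1}-a_n|+|1/a_{n+1}'-1/a_n'|\leq Ce^{-r_n}.$$

Let $M_n'$ be the inverse of $w\mapsto(w-a_n)/(1-w/a_n')$. Then $M_n'\to\Id$ and $d(M_n',M_{n+1}')\leq Ce^{-r_n}$. Moreover $M_n'(w)=M_n(e^{\tau_n}w)$ with $\tau_n\to0$. For a large constant $C'$, define
$$\eta_n=e^{C'-r_n},\qquad A_n=M_n'\,\varrho^n\,T_{\eta_n}\,\varrho^{-n}.$$
Then $\delta_n\leq Ce^{-r_n}$, so $\sum\delta_n^\alpha<+\infty$. The points of $D_n=A_n(i^n\Pi)$ are the $M_n(e^\zeta)$ with
$$\zeta=\tau_n+i\pi n/2+\log w,\qquad w\in T_{\eta_n}(\Pi).$$
Here $|\re\log w|<r_n-C'$ and $|\im\log w|<\pi/2$, so $\zeta$ lies in the domain of $J_n$. We set $\phi_n(M_n(e^\zeta))=J_n(\zeta)$.

By Proposition \ref{flattolog}(2), the point $\sigma(i\pi n/2+i\pi/4)$ belongs to both $\phi_n(D_n)$ and $\phi_{n+1}(D_{n+1})$ for $n$ large. Hence $\phi_n=\phi_{n+1}$ on $D_n\cap D_{n+1}$. Shifting the index by a large multiple of $4$, we obtain the required staircase.
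\end{proof}

\section{Consequences and examples}\label{sec7}
\begin{proof}[Proof of Corollary \ref{maincor}]
(1) A non-admissible pair carries a lift to $\C$ of some $A\circ\exp$, so by Lemma \ref{nolift} the restriction of $f$ is admissible. Its horns and staircases are horns and staircases of $(S,f)$. If one of the two series converges for the exponent $\sqrt{-K'}$, it also converges for the larger exponent $\sqrt{-K}$.

(2) Consider a horn with $f\circ J=A\circ\exp$, and let $a=A(\infty)$. The point $A(e^{n+1/2})$ is at distance comparable to $e^{-n}$ from $a$, and it has at least $\theta_n/\pi-1$ preimages. The hypothesis gives $\sqrt{-K}\,\theta_n\leq\log n+O(1)$, so the series diverges. Sharpness is shown in Example \ref{ex1}.

(3) If the series of a staircase converges, then $A_n$ converges to some $A$, and the discs $D_n$ cover $A(\C^*)$. So $f$ omits at most two values.
\end{proof}

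For $\kappa>0$, let $S_\kappa=\{\zeta\in\C\mid\re\zeta>1,\ |\im\zeta|<\kappa\log\re\zeta\}$.

\begin{example}\label{ex1}
For the pair $(S_\kappa,\exp)$, \emph{the surface $N_K$ is complete if and only if $\kappa\sqrt{-K}\leq1$.} Indeed, there is a horn with $\theta_n=\kappa\log(n+2)$, whose series converges when $\kappa\sqrt{-K}>1$. On the other hand, a point $w$ of the image has at most $\frac{\kappa}{\pi}\log\log|w|+1$ preimages, so Corollary \ref{maincor}(2) applies when $\kappa\sqrt{-K}\leq1$. All the surfaces $X_K$ of this pair are complete, by Corollary \ref{maincor}(3).
\end{example}

\begin{example}\label{ex2}
For the pair $(iS_\kappa,\exp)$, \emph{the surface $X_K$ is complete if and only if $\kappa\sqrt{-K}\leq1$.} For $n$ large, the maps $A_n=\varrho^nT_{n^{-\kappa}}\varrho^{-n}$ form a staircase with $\delta_n=O(n^{-\kappa})$. This gives incompleteness when $\kappa\sqrt{-K}>1$.

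Conversely, take any staircase with $\sum\delta_n<+\infty$. Each $\phi_n$ is a branch of the logarithm on a round disc, so $\im\phi_n$ varies by at most $\pi$. Consecutive discs eventually overlap, so $\im\phi_n\leq\pi n+C$. Thus $D_n$ avoids $\{|w|\leq cn^{-\kappa}\}$. By \eqref{indisc}, the discs $D_n,\dots,D_{n+3}$ cover $\Ch$ outside two discs of spherical radius $O(\delta_n+\delta_{n+1}+\delta_{n+2})$. Hence $\delta_n+\delta_{n+1}+\delta_{n+2}\geq cn^{-\kappa}$, and $\sum\delta_n^{\sqrt{-K}}$ diverges when $\kappa\sqrt{-K}\leq1$.
\end{example}

\section{Appendix}

\subsection{Two estimates on the asymptotic Gauss map}
The following estimates are standard, and are close to the a priori bounds of \cite{SmiM}. We include the short proofs.

\begin{lemma}\label{gauss}
\leavevmode
\begin{enumerate}
\item Let $p\in S$, and let $V$ be the disc of radius $1/e$ around $f(p)$ for the visual metric from $X(p)$. Then $f^{-1}$ has a branch on $V$ sending $f(p)$ to $p$, and $f$ maps the $g$-ball of radius $e^{-2}$ around $p$ into $V$.
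\item If $\phi$ is a branch of $f^{-1}$ on a round disc $D$ with Poincar\'e metric $g_D$, then $\phi^*g\leq\frac{1+\sqrt{k}}{1-\sqrt{k}}\,g_D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The pull-back by $f$ of the visual metric from $X(p)$ is $\langle X(p),X+N\rangle^{-2}g$. Since $\I\leq g$, we have $e^{-1}\leq|\langle X(p),X+N\rangle|\leq e$ on the unit $g$-ball around $p$. This gives the second claim. As $g$ is complete, it also shows that the radii of $V$ lift to this ball, which gives the first.

(2) By exhaustion we may assume that $\phi$ extends to a neighbourhood of $\overline{D}$, and we identify $D$ with $\phi(D)$. The ratio $g/g_D$ attains a maximum $e^{2s}$ at some $p\in D$, and we may assume $s>0$. Let $(X',N')$ be the surface at distance $s$ from the plane bounded by $\partial D$, on the side of $D$, parametrized by its asymptotic Gauss map. Its shape operator is $\tanh s\cdot\Id$, and the metric induced by $X'+N'$ is $e^{2s}g_D$. So $X+N=\varphi\,(X'+N')$ with $\varphi\leq1$ and $\varphi(p)=1$.

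The point $X$ is determined by the $1$-jet of $X+N$, hence $X(p)=X'(p)$. The function $-\langle X(p),X+N\rangle$ is critical at $p$, with Hessian $\I+\II=g((\Id+B)^{-1}\cdot,\cdot)$. It is bounded above by the corresponding function for $X'$, with equality at $p$. Comparing Hessians gives $B\geq\tanh s\cdot\Id$ at $p$, and therefore $\tanh s\leq\sqrt{k}$.
\end{proof}

\subsection{Proof of Lemma \ref{soft}}
It is enough to consider logarithmic charts $J_n$ on $Q_n$, with $f\circ J_n=A_n\circ\exp$, and to show that $\omega$, $u$ and $v$ tend to $0$ at $p_n=J_n(0)$ along a subsequence, for suitable signs of $z$. Let $X_n=A_n^{-1}X$. Its asymptotic Gauss map $f_n$ satisfies $f_n\circ J_n=\exp$. Applying Lemma \ref{gauss}(2) to the discs $\{|w-w_0|<|w_0|/2\}$, we see that $J_n^*g\leq C|d\zeta|^2$ on any given compact set, for $n$ large.

We first check that $X_n(p_n)$ is bounded. Let $V_n\ni1$ be the disc given by Lemma \ref{gauss}(1) for $X_n$ at $p_n$. By the bound on $J_n^*g$, it contains a fixed neighbourhood of $1$. If the complement of $V_n$ had very small diameter, $V_n$ would contain a loop $t\mapsto e^{\chi(t)+it}$, $0\leq t\leq2\pi$, with $\chi$ real, $|\chi|\leq1$ and $\chi(0)=\chi(2\pi)=0$. Its lift from $p_n$ would be closed, so $J_n(2\pi i)=J_n(0)$, contradicting injectivity. Hence a subsequence of $V_n$ converges to a round disc containing $1$. The point $X_n(p_n)$ is a continuous function of the disc $V_n$ and its visual centre $1$, so it converges too.

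By Theorem \ref{labourie}, a further subsequence of the lifts of $(S,X_n,p_n)$ converges to a limit $S_\infty$, with asymptotic Gauss map $f_\infty$. By the Arzel\`a--Ascoli theorem, we may assume that $J_n$ converges to a map $J:\C\to S_\infty$ with $f_\infty\circ J=\exp$. If the limit came from a $k$-surface, then Theorem \ref{smith} and Lemma \ref{nolift}, applied to its universal cover, would give a contradiction. So it is a tube.

The asymptotic Gauss map of a tube omits the endpoints of its axis, so the axis is the geodesic $(0,\infty)$. On the tube, the kernel of $dN$ is the direction of the axis. By smooth convergence, the smaller principal curvature of $X_n$ at $p_n$ tends to $0$, and its principal direction tends to that of the axis. Thus $\omega(p_n)\to0$, and for a suitable sign of $z$ the frames $A_n^{-1}F(p_n)$ converge to a M\"obius map fixing $0$ and $\infty$. This means that $u$ and $v$ tend to $0$.\qed

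\end{document}
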